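\documentclass[submission, Phys]{SciPost}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\begin{center}{\Large \textbf{
Polaron spectroscopy of lattice Fermi superfluids:\\
the attractive branch as a band of frozen pairs
}}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
{\bf
When fermions on a lattice bind into tight pairs, the attractive polaron line
of an immersed impurity broadens and acquires a secondary peak. This effect
was seen in exact diagonalization of a few particles, is missed by the Chevy
ansatz, and was left unexplained. In this work, we derive the line shape
in the thermodynamic limit of the two-dimensional attractive Hubbard model,
without any ansatz for the background. We prove that the polaron spectrum
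equals its average over frozen snapshots of the ground state, up to an error
inversely proportional to the pairing interaction and independent of the
system size. We then prove that every local arrangement of pairs occurs in
these snapshots. As a consequence, in the BEC limit the attractive branch
fills an interval as wide as the free impurity band, at any filling and any
attractive coupling. For deep binding, it resolves into lines associated with
clusters of pairs, and its centroid and width measure how many neighbours a
pair has.
}

\vspace{10pt}
\noindent\rule{\textwidth}{1pt}
\tableofcontents
\noindent\rule{\textwidth}{1pt}

\section{Introduction}
\label{sec:intro}

A particle moving through a quantum medium is dressed by the excitations it
creates. Since the work of Landau and Pekar~\cite{landau}, the resulting
polaron has served both as a model quasi-particle and as a probe of the
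medium~\cite{review}.

Polaron spectra are measured by radio-frequency spectroscopy in ultracold
gases~\cite{schirotzek} and by optical absorption in two-dimensional
semiconductors~\cite{sidler}. Both platforms also host paired fermions. In
particular, quantum gas microscopes realize the attractive Hubbard model and
image its pairs site by site~\cite{mitra,hartke}. It is therefore natural to
ask what an impurity reveals about a paired state.

Theory has mostly addressed this question starting from BCS mean-field
theory. Mobile impurities have been treated with the Chevy ansatz~\cite{chevy}
or the ladder approximation~\cite{yi,hu,amelio2d,amelioexi}, and a static
impurity in a BCS state can be solved exactly~\cite{wang}. Amelio and
Goldman~\cite{AG} went beyond mean field by exact diagonalization (ED) of the
attractive Hubbard model, with three or four fermions per spin. They found that
the attractive polaron (AP) broadens at large pair binding energy and develops
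a secondary peak. This peak lies above the main one on a $4\times4$ lattice
and below it on $5\times5$ lattices, and is absent from the Chevy spectrum.
They suggested Goldstone excitations or a polaron-molecule transition as
possible causes, and left the description of this branch as an open problem.
Later studies have considered insulating backgrounds~\cite{AMG},
one-dimensional Fermi and Bose baths~\cite{isaule,khodja}, and ground-state
properties in a two-dimensional hard-core Bose bath~\cite{zhang}. To our
knowledge, the problem has remained open.

In this work, we solve it in the BEC limit, for spin-balanced fermions on
arbitrarily large square and triangular lattices. On a lattice, tightly bound
pairs are slow, while the impurity keeps its mass. The impurity then sees each
component of the ground-state wavefunction as a static potential, and it can
hop between pairs that happen to be adjacent. We show that this mechanism
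turns the AP line into a band, whose support we determine exactly. The
broadening thus survives the thermodynamic limit, and it does not shrink with
the energy scale of the collective modes.

The idea that heavy particles act as quenched disorder is not new. It
underlies Hubbard's alloy analogy~\cite{hubbard} and the proposal of
Ref.~\cite{paredes}. Closest to our work, Rose and Schmidt~\cite{rose} mapped
an impurity in a condensate of infinitely heavy bosons onto a disorder model,
and showed that the Chevy ansatz misses localization there. Likewise, the
spectrum of an alloy with independent sites~\cite{kunz} and the cluster levels
of quantum percolation~\cite{kirkpatrick,chayes} are classic results. In the
present problem, however, the pairs are mobile and composite, and their
distribution is that of an unknown correlated ground state. Our contribution
is to control their motion uniformly in the volume, to establish the required
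property of that ground state, and to deduce the line shape at zero momentum.

The paper is organized as follows. Section~\ref{sec:frozen} introduces the
model and bounds the error made by freezing the background.
Section~\ref{sec:patterns} concerns the statistics of the pairs. In
Section~\ref{sec:band} we obtain the attractive band, and in
Section~\ref{sec:peaks} we resolve its secondary peaks and compare with ED.
We conclude in Section~\ref{sec:conclusion}. Complete proofs are given in the
Appendices.

\section{Polaron spectra from frozen snapshots}
\label{sec:frozen}

\subsection{General framework}

Let $\Lambda$ be a periodic $L\times L$ lattice with $L\ge3$, either square
(coordination number $z=4$) or triangular ($z=6$). As in Ref.~\cite{AG}, the
Hamiltonian is $H=H_{ff}+H_I+H_{fI}$. The background is described by
\begin{equation}
H_{ff}=T+V\sum_j n_{j\uparrow}n_{j\downarrow},\qquad
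T=\sum_b T_b,\qquad
T_b=-t_f\sum_\sigma\big(c^\dagger_{i\sigma}c_{j\sigma}+{\rm h.c.}\big),
\end{equation}
where $b=\av{i,j}$ runs over the bonds, $t_f>0$ and $V<0$. We take
$N_\uparrow=N_\downarrow=N$ with $0<N<L^2$. The binding energy of a pair in
vacuum obeys $|V|-2zt_f\le E_{\rm pair}\le|V|$, so the BEC limit is
$|V|\to\infty$.

The single impurity has hopping $t>0$ and contact couplings $U_\sigma\le0$:
\begin{equation}
H_I=t\,(z-\mathcal A),\qquad
H_{fI}=\sum_j w_j\,|j\rangle\langle j|,\qquad
w_j=U_\uparrow n_{j\uparrow}+U_\downarrow n_{j\downarrow}.
\end{equation}
Here $\mathcal A$ is the adjacency matrix of the lattice. The free impurity
band is $[0,W]$, with $W=8t$ on the square lattice and $W=9t$ on the
triangular one. A pair creates a potential well of depth
\begin{equation}
u=|U_\uparrow|+|U_\downarrow|>0 .
\end{equation}

By Lieb's theorem~\cite{lieb}, recalled in Appendix~\ref{app:patterns},
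$H_{ff}$ has a unique ground state $|f\rangle$, whose energy we call $E_0$.
Its amplitudes $f(n)$ in the occupation basis $n=(n_{j\sigma})$ can be taken
real, and its expectation values $\av{\cdot}$ are translation invariant. The
impurity is injected at zero momentum, in the state
$|\Psi_0\rangle=|f\rangle\otimes|k=0\rangle$. We write
\begin{equation}
G(\zeta)=\langle\Psi_0|\frac1{\zeta-H+E_0}|\Psi_0\rangle
=\int\frac{d\mu(E)}{\zeta-E},\qquad
A(\omega)=-2\,{\rm Im}\,G(\omega+i\gamma).
\end{equation}
Thus $\mu(I)$ is the oscillator strength in the energy window $I$, and $A$ is
the spectral function at resolution $\gamma$.

\subsection{Freezing the background}

A snapshot $n$ of the fermions occurs with probability $f(n)^2$. It defines
the one-particle Hamiltonian $h(n)=H_I+\sum_jw_j(n)|j\rangle\langle j|$. The
frozen Green's function is the average
\begin{equation}
G^{\rm fr}(\zeta)=\sum_n f(n)^2\,\langle k=0|\frac1{\zeta-h(n)}|k=0\rangle .
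\end{equation}

\begin{theorem}\label{th:frozen}
There is a constant $C$, depending only on $z$, such that for all $L$, $N$,
$V<0$, $U_\sigma\le0$ and all $\zeta=\omega+i\gamma$ with $0<\gamma\le t$,
\begin{equation}
|G(\zeta)-G^{\rm fr}(\zeta)|\le C\,\frac{t_f^2}{|V|}\,
\frac{t^4\,|\zeta+u|}{\gamma^7}.
\label{eq:bound}
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:frozen}. One cannot simply treat $H_{ff}$ as
a small perturbation, since its kinetic term is extensive and $t_f$ need not
be smaller than $t$. We use instead that $H_{ff}-E_0$ is non-negative, and that
its expectation value in the frozen solution is of order $t_f^2/|V|$ at every
size.

Two features of Eq.~(\ref{eq:bound}) will be important. First, it does not
contain $L$. Second, on the attractive branch $|\zeta+u|$ is at most of order
$t$, so the bound is also independent of the impurity couplings. There, the
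error is small compared with $1/\gamma$ once $\gamma^6\gg t^5t_f^2/|V|$. No
such uniformity is claimed on the repulsive branch, where an impurity with
$u\sim|V|$ has enough energy to break a pair.

\section{Pair patterns in the BEC regime}
\label{sec:patterns}

We next need to know which snapshots occur. We call \emph{BEC sequence} any
sequence of systems with fixed $t$ and $t_f$ such that
\begin{equation}
L\to\infty,\qquad |V|\to\infty,\qquad N/L^2\to\rho\in(0,1).
\end{equation}
The relative speed of the first two limits is arbitrary, so the thermodynamic
limit may be taken first. By compactness, every BEC sequence has a subsequence
along which all local expectation values converge. We call such a sequence
\emph{convergent}, and denote the limits by $\av{\cdot}_\infty$. We assume
neither uniqueness of the limit nor long-range order.

Let $d_j=c_{j\downarrow}c_{j\uparrow}$ and $p_j=d_j^\dagger d_j$. For a bond
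$b=\av{i,j}$, let $\Pi_b$ project on the states in which one end holds a pair
and the other is empty. The familiar strong-coupling Hamiltonian~\cite{micnas}
is
\begin{equation}
H_{\rm pair}=-\frac{2t_f^2}{|V|}\sum_bM_b,\qquad
M_b=\Pi_b+d_i^\dagger d_j+d_j^\dagger d_i .
\label{eq:pair}
\end{equation}
It describes hard-core bosons with nearest-neighbour repulsion. Note that
$0\le M_b\le2\Pi_b$.

\begin{theorem}\label{th:patterns}
Along a convergent BEC sequence, singly occupied sites disappear and the
snapshots converge to a translation-invariant probability distribution $\PP$
of the variables $p_j\in\{0,1\}$, with density $\rho$. Moreover:
\begin{enumerate}
\item[(i)] The limit is a ground state of $H_{\rm pair}$, in the sense that
$-\sum_b\av{O^\dagger[M_b,O]}_\infty\ge0$ for every local, number-conserving
operator $O$ acting on the pairs.
\item[(ii)] Every pattern of pairs and empty sites on a finite set has
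strictly positive probability under $\PP$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:patterns}. Statement (ii) is the essential
one. It fails for a classical crystal, and it does not follow from the
Perron-Frobenius theorem in finite volume, since the probabilities could vanish
as $L\to\infty$. For XXZ spin models, the probability of a fully polarized
block was bounded in Ref.~\cite{crawford}. Here we need arbitrary patterns and
fillings, and we work directly with the fermions.

\section{The attractive polaron band}
\label{sec:band}

In the limit, the impurity moves in the potential $-up_j$. Going to the frame
of the impurity, as in the Lee-Low-Pines transformation~\cite{llp}, we define
on $L^2(\PP)$ the bounded self-adjoint operator
\begin{equation}
(\mathsf h v)(p)=t\sum_{x\sim0}\big[v(p)-v(\theta_xp)\big]-u\,p_0\,v(p),
\qquad(\theta_xp)_j=p_{j+x},
\label{eq:llp}
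\end{equation}
where $x$ runs over the neighbours of the origin. Let $\mu_\infty$ be its
spectral measure in the constant function $v=1$. Our main result is the
following.

\begin{theorem}\label{th:band}
Fix $U_\uparrow,U_\downarrow\le0$ with $u>0$. Along a convergent BEC sequence,
$\mu$ converges weakly to $\mu_\infty$, and the support of $\mu_\infty$ is
exactly
\begin{equation}
\Sigma=[-u,\,-u+W]\;\cup\;[0,\,W].
\end{equation}
Consequently, for every open interval $I$ meeting $\Sigma$ and every
$\rho_0\in(0,\frac12)$, there are $c,L_0,V_0>0$ such that
\begin{equation}
\mu(I)\ge c\qquad\text{whenever}\quad L\ge L_0,\quad |V|\ge V_0,\quad
\rho_0\le N/L^2\le1-\rho_0 .
\label{eq:uniform}
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:band}. Let us discuss what the theorem means
for the spectrum.

To start with, the limiting spectrum contains no isolated line. For $u>W$ the
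attractive and repulsive branches are separated by a gap, and each has the full
width $W$. By Eq.~(\ref{eq:uniform}), any window inside the attractive band
carries a weight that stays finite as $L\to\infty$, already at large but finite
$|V|$. The weight can of course be very small near the band edges, where rare
patterns are involved.

Second, the spin asymmetry of the coupling drops out, since only $u$ enters
Eq.~(\ref{eq:llp}). The absorption threshold tends to $-u$. This is strictly
below the three-body line of one pair in an empty lattice, which is the lowest
eigenvalue of $H_I-u|0\rangle\langle0|$. The three-body state is therefore not
the ground state in this regime.

Third, the energy scale $t_f^2/|V|$ of the collective modes has disappeared
from the result. The width is set by the hopping of the impurity and by the
equal-time density fluctuations of the ground state. Neither the propagation of
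Goldstone modes nor a polaron-molecule transition is needed to produce it.

Finally, we can see why a one-excitation ansatz misses the band. In the BEC
limit of BCS theory the $p_j$ are independent. For frozen pairs, the Chevy
truncation amounts to compressing $\mathsf h$ to the span of $1$ and the $p_j$.
On this space the kinetic term is non-negative, while $-u(p_0-\rho)$ has rank
two, with non-zero eigenvalues $-u(1-\rho)$ and $u\rho$. By the min-max
principle, the truncated spectrum has at most one line below $-u\rho$. When
$u(1-\rho)>W$, the whole attractive band lies in that range and is replaced by
at most a single line.

\section{Secondary peaks}
\label{sec:peaks}

\subsection{Cluster lines and sum rules}

The distribution of weight inside the band becomes explicit for deep binding,
$u\gg t$. The impurity is then confined to the sites that hold a pair. We
measure energies through the variable $\lambda$ defined by
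\begin{equation}
\omega=-u+zt-t\lambda ,
\end{equation}
so that the three-body line is at $\lambda=0$ and positive $\lambda$ means a
redshift. A \emph{cluster} is a maximal connected set of paired sites. For a
finite connected set $\mathcal C$, let $\PP(\mathcal C)$ be the probability
that it is a cluster, and let $\mathcal A_{\mathcal C}$ be its adjacency
matrix. Finally, $\nu=\sum_{x\sim0}p_x$ counts the pairs adjacent to the
origin.

\begin{theorem}\label{th:peaks}
Let $u\to\infty$ along a convergent BEC sequence, at any rate and with any
ratio $U_\uparrow/U_\downarrow$. As a measure in $\lambda$, the spectrum $\mu$
converges vaguely (that is, against compactly supported continuous functions)
to a measure $\mu_{\rm AP}$ with the following properties.
\begin{enumerate}
\item[(i)] Its total weight is $\rho$. After normalization, its mean and
variance are
\begin{equation}
\bar\lambda=\EE[\nu\,|\,p_0=1]>0,\qquad
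{\rm Var}(\lambda)={\rm Var}[\nu\,|\,p_0=1]>0 .
\label{eq:sumrule}
\end{equation}
\item[(ii)] It is the sum of a non-negative contribution from infinite
clusters, if any, and of the lines
\begin{equation}
\sum_{\mathcal C}\PP(\mathcal C)\sum_\alpha
\Big|\sum_{j\in\mathcal C}\psi_\alpha(j)\Big|^2\,\delta(\lambda-\lambda_\alpha).
\label{eq:lines}
\end{equation}
Here $\mathcal C$ runs over the finite connected sets modulo translations, and
$(\lambda_\alpha,\psi_\alpha)$ are the eigenvalues and orthonormal eigenvectors
of $\mathcal A_{\mathcal C}$. Every $\PP(\mathcal C)$ is strictly positive.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:peaks}. The smallest clusters give the
following bright lines.
\begin{center}
\begin{tabular}{lcc}
\hline
cluster & $\lambda$ & weight divided by $\PP(\mathcal C)$\\
\hline
isolated pair & $0$ & $1$\\
two adjacent pairs & $1$ & $2$\\
chain of three pairs & $\pm\sqrt2$ & $\frac32\pm\sqrt2$\\
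triangle of pairs & $2$ & $3$\\
\hline
\end{tabular}
\end{center}
The three-body line is thus always accompanied by a peak lying lower by exactly
$t$, and both have non-zero weight in the thermodynamic limit. In the second
peak the impurity occupies the bonding orbital of two adjacent pairs. The
antibonding orbital is dark at zero momentum, which makes the line shape
asymmetric.

As an example, take the half-filled square lattice with even $L$, and send
$|V|\to\infty$ before $L\to\infty$. At fixed $L$, degenerate perturbation
theory shows that $|f\rangle$ tends to the unique ground state of
$H_{\rm pair}$. With $S^z_j=p_j-\frac12$ and a sublattice rotation, this is the
singlet ground state of the Heisenberg antiferromagnet~\cite{liebmattis}. Hence
$\av{p_ip_j}=\frac14+\frac{e_0}6$ on each bond, where $e_0$ is the Heisenberg
energy per site at unit exchange, and
\begin{equation}
\bar\lambda=2+\tfrac43\,e_0\simeq1.107 .
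\end{equation}
The numerical value uses the Monte Carlo result $e_0=-0.669437(5)$ of
Ref.~\cite{sandvik}. Since $\nu$ is an integer,
${\rm Var}(\lambda)\ge(\bar\lambda-1)(2-\bar\lambda)$, so the standard
deviation of the AP branch exceeds $0.3\,t$.

\subsection{Comparison with exact diagonalization}

Equations~(\ref{eq:sumrule}) and (\ref{eq:lines}) also hold at fixed $L$ when
$|V|,u\to\infty$, with $\PP$ given by the ground state of $H_{\rm pair}$. We
can then bound $\bar\lambda$ variationally. The equal-weight superposition of
all $N$-pair configurations saturates $M_b\le2\Pi_b$. The ground state
maximizes $\sum_b\av{M_b}$, so its value of $\sum_b\av{\Pi_b}$ is at least that
of this superposition. Since $\sum_b\Pi_b=zN-2\sum_bp_ip_j$ on paired states,
\begin{equation}
\bar\lambda\le z\,\frac{N-1}{L^2-1}.
\label{eq:mean}
\end{equation}
Isolated pairs carry a fraction at least $1-\bar\lambda$ of the attractive
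weight.

For the $5\times5$ lattices with $N=3$ studied in Ref.~\cite{AG}, this fraction
is at least $2/3$ in the square case and $1/2$ in the triangular one. The main
peak is thus the three-body line. All possible clusters are listed in the table
above, which shows that more than $97\%$ of the remaining weight lies at lower
energy. This is the side on which the secondary peak was found on both
lattices. For the $4\times4$ triangular lattice with $N=4$,
Eq.~(\ref{eq:mean}) only gives $\bar\lambda\le6/5$. Larger clusters can then
outweigh isolated pairs, which is compatible with the secondary peak being seen
on the high-energy side. This suggests that the change of side, attributed to
finite size in Ref.~\cite{AG}, mainly reflects the filling. The comparison is
qualitative, since those spectra were computed at finite $V$ and $u$ and we
have not optimized the constant in Eq.~(\ref{eq:bound}).

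\section{Conclusion}
\label{sec:conclusion}

We have determined the polaron spectrum of the spin-balanced attractive Hubbard
model in the BEC limit, at any filling and in infinite volume. The broadening
and the secondary peak seen in few-particle calculations have exact
counterparts in this limit. The attractive branch is a band of width $W$, and
for deep binding its peaks count clusters of pairs.

On the experimental side, Eqs.~(\ref{eq:sumrule}) and (\ref{eq:lines}) relate
two independent measurements without fitting parameters. The cluster
probabilities can be read from microscope images taken without the
impurity~\cite{mitra,hartke}, and they predict the radio-frequency line shape.
The mechanism relies on the lattice. In the continuum a pair has only twice the
mass of a fermion, and we do not expect it to freeze.

Some questions remain open. Theorem~\ref{th:band} excludes isolated lines, but
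not sharp lines embedded in the band at finite $u$. Our bound does not resolve
the spectrum on the scale $t_f^2/|V|$, where the motion of the pairs must
matter. Finally, unbalanced populations contain unpaired fermions which remain
fast, and they require a different treatment.

\begin{appendix}

\section{Error of the frozen spectrum}
\label{app:frozen}

Here we prove Theorem~\ref{th:frozen}. The letter $C$ denotes constants that
depend only on $z$.

\paragraph{Broken pairs are rare.}
Let $s_j=(n_{j\uparrow}-n_{j\downarrow})^2$ be the projector on single
occupancy, and let $D=\frac12\sum_js_j$. Then
\begin{equation}
H_{ff}=T+|V|D+VN .
\label{eq:HD}
\end{equation}
Any fully paired configuration has mean energy $VN$, so
$|V|\av D\le-\av T$. A hop on $b=\av{i,j}$ flips both $s_i$ and $s_j$. Thus
$T_b=s_iT_b(1-s_i)+{\rm h.c.}$, and $\|T_b\|\le2t_f$ gives
$|\av{T_b}|\le4t_f\av{s_i}^{1/2}$. There are $zL^2/2$ bonds, and translation
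invariance yields
\begin{equation}
\av{s_j}^{1/2}\le\delta\equiv 4z\,t_f/|V| .
\label{eq:delta}
\end{equation}

\paragraph{Reduction to a quadratic form.}
Write $H-E_0=\hat h+B$, with $\hat h=H_I+H_{fI}$ and $B=H_{ff}-E_0\ge0$. Let
$R=(\zeta-\hat h-B)^{-1}$ and $\phi=(\zeta-\hat h)^{-1}\Psi_0$. All operators
$\hat h$, $B$ and the vector $\Psi_0$ are real in the position basis. Applying
the resolvent identity twice therefore gives
\begin{equation}
G-G^{\rm fr}=\langle\bar\phi|B|\phi\rangle+\langle\bar\phi|BRB|\phi\rangle ,
\end{equation}
where the bar denotes complex conjugation. Since $\hat h\ge-u$, the operator
$H_+=\hat h+B+u$ satisfies $H_+\ge B\ge0$. Hence $B^{1/2}=YH_+^{1/2}$ for some
$Y$ with $\|Y\|\le1$, and
\begin{equation}
\|B^{1/2}RB^{1/2}\|\le\|H_+R\|=\|(\zeta+u)R-1\|\le1+|\zeta+u|/\gamma .
\end{equation}
Using $|\zeta+u|\ge\gamma$, we obtain
\begin{equation}
|G-G^{\rm fr}|\le\frac{3|\zeta+u|}{\gamma}\,\beta,\qquad
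\beta=\langle\phi|B|\phi\rangle=\langle\bar\phi|B|\bar\phi\rangle .
\label{eq:beta}
\end{equation}

Let $\one$ be the function equal to $1$ on every site, and set
$F(n)=(\zeta-h(n))^{-1}\one$. Then
$\phi=L^{-1}\sum_nf(n)|n\rangle\otimes F(n)$. The matrix $B$ is real and
symmetric, its off-diagonal part is $T$, and $Bf=0$. Expanding the square, one
checks the identity underlying the $f$-sum rule,
\begin{equation}
\beta=-\frac1{2L^2}\sum_{n\ne n'}T_{nn'}\,f(n)f(n')\,\|F(n)-F(n')\|^2 .
\label{eq:dirichlet}
\end{equation}

\paragraph{Effect of one hop.}
We use the Combes-Thomas method~\cite{combes}. Let $h$ be $H_I$ plus any real
potential, possibly restricted to a subset of the sites. Fix a site $x$, and
let $h_\kappa$ be $h$ conjugated by $e^{\kappa\,{\rm dist}(x,\cdot)}$, where
${\rm dist}$ is the lattice graph distance. Only the hopping changes, so
\begin{equation}
\|h_\kappa-h\|\le zt\,(e^\kappa-1).
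\label{eq:ct0}
\end{equation}
Choosing $e^\kappa=1+\gamma/(2zt)$ gives
$\|(\zeta-h_\kappa)^{-1}\|\le2/\gamma$, whence
\begin{equation}
\sum_ye^{2\kappa\,{\rm dist}(x,y)}\,
\big|(\zeta-h)^{-1}_{xy}\big|^2\le4/\gamma^2 .
\label{eq:ct}
\end{equation}
At most $z\ell$ sites lie at distance $\ell\ge1$ from $x$. For $\gamma\le t$ it
follows that $\sum_ye^{-2\kappa\,{\rm dist}(x,y)}\le Ct^2/\gamma^2$, and the
Cauchy-Schwarz inequality gives
\begin{equation}
|F_x(n)|\le Ct/\gamma^2\qquad\text{for all }x\text{ and }n.
\label{eq:sup}
\end{equation}

Suppose that $n$ and $n'$ differ by a hop on $\av{i,j}$. Split $F(n)-F(n')$
into its part $\Delta_{\rm in}$ on $\{i,j\}$ and its part $\Delta_{\rm out}$ on
the other sites. On those other sites the two Hamiltonians have the same
restriction $h_{\rm out}$, and
\begin{equation}
(\zeta-h_{\rm out})\,\Delta_{\rm out}=-t\,(\mathcal A\Delta_{\rm in})_{\rm out}.
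\end{equation}
Thus $\|\Delta_{\rm out}\|\le(zt/\gamma)\|\Delta_{\rm in}\|$. Bounding
$\Delta_{\rm in}$ by Eq.~(\ref{eq:sup}), we find, independently of $U_\sigma$,
\begin{equation}
\|F(n)-F(n')\|^2\le Ct^4/\gamma^6 .
\end{equation}

\paragraph{Summation over hops.}
For a given bond $\av{i,j}$ and spin, the hop $n\mapsto n'$ is an involution on
the configurations that allow it, and $|T_{nn'}|=t_f$. Exactly one of $n$ and
$n'$ has $s_i=1$. By Cauchy-Schwarz and Eq.~(\ref{eq:delta}),
$\sum_n|f(n)f(n')|\le2\delta$. There are $zL^2$ choices of bond and spin, so
Eq.~(\ref{eq:dirichlet}) gives $\beta\le Ct_f\delta\,t^4/\gamma^6$. Inserting
this in Eq.~(\ref{eq:beta}) proves Theorem~\ref{th:frozen}.

\section{Statistics of the pairs}
\label{app:patterns}

Here we prove Theorem~\ref{th:patterns}. By Eq.~(\ref{eq:delta}),
$\av{s_j}_\infty=0$. The limit therefore defines a translation-invariant
distribution $\PP$ of the $p_j$, with density $\rho$.

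\paragraph{Spin reflection positivity.}
Write $|f\rangle=\sum_{\alpha,\alpha'}\Phi_{\alpha\alpha'}
|\alpha\rangle_\uparrow|\alpha'\rangle_\downarrow$, using the same ordered
occupation basis for both spins. Lieb~\cite{lieb} proved that, for real hopping
on a connected lattice, $V<0$ and $N_\uparrow=N_\downarrow$, the ground state
is unique and its phase can be chosen so that $\Phi$ is positive definite. Let
$X$ be a real, number-conserving operator for spinless fermions, and let
$X_\sigma$ be its copy for spin $\sigma$. Then
\begin{equation}
\av{X_\uparrow X_\downarrow}={\rm Tr}\big(\Phi\,X\Phi X^T\big)\ge0 .
\label{eq:positive}
\end{equation}
The operator $d_i^\dagger d_j$ has this form, with $X=c_i^\dagger c_j$. So does
the projector $P_\eta$ on any pattern $\eta$ of pairs and empty sites, and so
does any product of such operators.

\paragraph{Equation of motion and proof of (i).}
Let $K$ be a finite set of sites and $Q_K=\prod_{j\in K}(1-s_j)$. Let
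$O=Q_KOQ_K$ be an operator supported on $K$ that conserves $N_\uparrow$ and
$N_\downarrow$. It commutes with every $s_j$. In this paragraph, error terms
may depend on $K$, $\|O\|$ and $t_f$, but not on $L$, $N$ or $V$.

Following the usual strong-coupling expansion~\cite{macdonald}, decompose
$T_b=T_b^++T_b^0+T_b^-$, where $T_b^m$ changes $D$ by $m$. Define
\begin{equation}
S=\sum_{b\sim K}(T_b^--T_b^+),\qquad \tilde O=O+[S,O]/|V| ,
\end{equation}
where $b\sim K$ means that $b$ has at least one end in $K$. We have $[D,O]=0$
and $[D,S]=-\sum_{b\sim K}(T_b^++T_b^-)$. Equation~(\ref{eq:HD}) then gives the
exact identity
\begin{equation}
|V|\,[H_{ff},\tilde O]=|V|\sum_{b\sim K}[T_b^0,O]+Z,\qquad Z=[T,[S,O]] .
\label{eq:eom}
\end{equation}
Since $T_b^0=(s_i+s_j)T_b^0(s_i+s_j)$, Eq.~(\ref{eq:delta}) implies
\begin{equation}
\|[T_b^0,O]f\|=\mathcal O(\delta),\qquad
\av{[T_b^0,O]}=\mathcal O(\delta^2),\qquad
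\av{O^\dagger[T_b^0,O]}=\mathcal O(\delta^2).
\label{eq:T0}
\end{equation}

The operator $Z$ is bounded independently of $L$ and $V$, and is supported on
the set $K'$ of sites within distance two of $K$. With $Q=Q_{K'}$ we have
$\|(1-Q)f\|\le|K'|^{1/2}\delta$. We may thus replace $Z$ by $QZQ$ in $\av Z$
and in $\av{O^\dagger Z}$, with an error $\mathcal O(\delta)$.

To compute $QZQ$, note that $S$ acting on $Q$ creates a singly occupied site in
$K$, so that $OSQ=QSO=0$. Moreover, for bonds inside $K'$, $QT_{b'}T_bQ$
vanishes unless $b'=b$. On a bond, $T_b$ maps both states with one pair to the
same state,
\[
-t_f\big(c^\dagger_{i\uparrow}c^\dagger_{j\downarrow}
+c^\dagger_{j\uparrow}c^\dagger_{i\downarrow}\big)|0\rangle ,
\]
and it annihilates the empty and the full state. Hence
$QT_b^2Q=2t_f^2M_bQ$, and
\begin{equation}
QZQ=Q\,(TSO+OST)\,Q=-2t_f^2\sum_{b\sim K}Q\,[M_b,O]\,Q ,
\label{eq:QZQ}
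\end{equation}
where $T$ is restricted to the bonds inside $K'$.

The ground state satisfies $\av{[H_{ff},\tilde O]}=0$ and
$\av{\tilde O^\dagger[H_{ff},\tilde O]}\ge0$. We insert
Eqs.~(\ref{eq:eom})--(\ref{eq:QZQ}) and take the limit, in which $\delta$ and
$|V|\delta^2$ vanish. The second relation gives (i), while the first gives
\begin{equation}
\sum_{b\sim K}\av{OM_b}_\infty=\sum_{b\sim K}\av{M_bO}_\infty .
\label{eq:stationary}
\end{equation}

\paragraph{Moving a pair.}
Let $\eta$ be a pattern on $K$, and let $\eta'$ be obtained by moving a pair
from $i\in K$ to an empty neighbour $j\in K$. Take
$O=P_{\eta'}\,d_j^\dagger d_i\,P_\eta$. After expanding $M_b$, every term on the
left of Eq.~(\ref{eq:stationary}) is non-negative by Eq.~(\ref{eq:positive}).
One of these terms is $\av{O\,d_i^\dagger d_j}_\infty=\PP(\eta')$. On the
right, we use $\|M_b\|=2$ and $\av{O^\dagger O}_\infty=\PP(\eta)$. Therefore
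\begin{equation}
\PP(\eta')\le2z|K|\,\PP(\eta)^{1/2}.
\end{equation}
If $K$ is connected, such moves link any two patterns with the same number of
pairs. These patterns thus have either all zero or all positive probability.

\paragraph{Pairs and empty sites coexist.}
Let $m=\min(N,L^2-N)$. Choose $m$ disjoint bonds, for instance along a path
that visits every site. On each of them put one fermion of each spin, in the
two-site ground state. Its energy is
\begin{equation}
V+\tfrac12\Big(|V|-\sqrt{V^2+16t_f^2}\Big)\le V-2t_f^2/|V|
\qquad\text{for }|V|\ge4t_f .
\end{equation}
Place the other $N-m$ pairs on distinct remaining sites. Hopping between
different blocks has zero expectation value in this trial state. Together with
Eq.~(\ref{eq:HD}), this gives $-\av T\ge VN-E_0\ge2mt_f^2/|V|$.

On the other hand, $\|T_b^+f\|^2=2t_f^2\av{M_b}\le4t_f^2\av{\Pi_b}$ and
$T_b^+=s_iT_b^+$, so that
\begin{equation}
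|\av{T_b}|\le2|\av{T_b^+}|+|\av{T_b^0}|
\le4t_f\delta\,\av{\Pi_b}^{1/2}+Ct_f\delta^2 .
\end{equation}
We sum over the bonds, compare the two bounds and take the limit. For at least
one bond direction,
\begin{equation}
q\equiv\PP(p_i\ne p_j)\ge\big[\min(\rho,1-\rho)/(4z^2)\big]^2>0 .
\end{equation}

\paragraph{Proof of (ii).}
Let a pattern on a finite set $K_0$ be given. Choose a box $K\supset K_0$
containing $\ell\ge|K_0|/q$ disjoint bonds in the above direction. On average,
$q\ell$ of them have $p_i\ne p_j$. Some pattern on $K$ with at least $|K_0|$
pairs and at least $|K_0|$ empty sites therefore has positive probability. It
can be rearranged, at fixed number of pairs, so as to agree with the given
pattern on $K_0$. The rearranged pattern also has positive probability, which
proves (ii).

\section{Support of the spectrum}
\label{app:band}

Here we prove Theorem~\ref{th:band}. On the infinite lattice, let
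$h(p)=H_I-u\sum_jp_j|j\rangle\langle j|$. By Eq.~(\ref{eq:llp}),
\begin{equation}
(\mathsf h^k1)(p)=(h(p)^k\one)(0).
\label{eq:powers}
\end{equation}

\paragraph{Convergence.}
The function $G^{\rm fr}$ is the Stieltjes transform of a probability measure
on $[-u,W]$. By translation invariance, its $k$-th moment is the expectation of
the local quantity $(h(n)^k\one)(0)$. By Theorem~\ref{th:patterns} and
Eq.~(\ref{eq:powers}), this converges to the $k$-th moment of $\mu_\infty$. The
frozen measures thus converge weakly to $\mu_\infty$. By
Theorem~\ref{th:frozen}, $G$ has the same limit as $G^{\rm fr}$ on the strip
$0<{\rm Im}\,\zeta\le t$. The continuity theorem for Stieltjes transforms then
gives $\mu\to\mu_\infty$.

\paragraph{No weight outside $\Sigma$.}
The translations are commuting unitaries on $L^2(\PP)$, so the kinetic part of
$\mathsf h$ has spectrum in $[0,W]$. Thus $\mathsf h$ differs from the operator
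$W/2-up_0$, whose spectrum is $\{W/2,\,W/2-u\}$, by at most $W/2$ in norm. Its
spectrum is therefore contained in $\Sigma$.

\paragraph{No dark window inside $\Sigma$.}
The function $p\mapsto(e^{i\tau h(p)}\one)(0)$ is continuous in the product
topology, being a uniformly convergent series of local functions. It grows at
most linearly in $\tau$. Indeed, Eq.~(\ref{eq:ct0}) with
$\kappa=1/(1+t|\tau|)$ gives $\|e^{i\tau h_\kappa}\|\le e^{2z}$, and the
argument leading to Eq.~(\ref{eq:sup}) gives
$|(e^{i\tau h(p)}\one)(0)|\le C(1+t|\tau|)$. For a smooth, compactly supported
function $g(E)=\int d\tau\,\hat g(\tau)e^{i\tau E}$, it follows that
\begin{equation}
\Gamma_g(p)=\int d\tau\,\hat g(\tau)\,(e^{i\tau h(p)}\one)(0)
\end{equation}
is continuous in $p$. By Eq.~(\ref{eq:powers}), $\Gamma_g=g(\mathsf h)1$, so
\begin{equation}
\EE\,|\Gamma_g|^2=\int|g|^2\,d\mu_\infty .
\end{equation}
Suppose that $\mu_\infty(I)=0$ for an open interval $I$, and let $g$ be
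supported in $I$. Then $\Gamma_g$ vanishes almost surely. By continuity and
Theorem~\ref{th:patterns}(ii), it vanishes for \emph{every} configuration $p$.

Choose the configuration with a single pair, located at the origin. Then
$h=H_I-u|0\rangle\langle0|$ and $h\one=-u|0\rangle$. Let $m_{\rm loc}$ be the
spectral measure of $h$ in the state $|0\rangle$. Integrating the equation of
motion gives
\begin{equation}
(e^{i\tau h}\one)(0)=1-u\int dm_{\rm loc}(E)\,\frac{e^{i\tau E}-1}{E},
\end{equation}
and hence, if $g$ vanishes near $E=0$,
\begin{equation}
\Gamma_g=-u\int dm_{\rm loc}(E)\,\frac{g(E)}{E}.
\label{eq:test}
\end{equation}
The state $|0\rangle$ generates the same cyclic subspace under $h$ and under
$H_I$, and on this subspace $H_I$ has spectrum $[0,W]$. A rank-one perturbation
preserves the essential spectrum, so the support of $m_{\rm loc}$ contains
$[0,W]$. If $I$ met $(0,W)$, a non-zero $g\ge0$ supported in $I\cap(0,W)$ would
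make Eq.~(\ref{eq:test}) strictly negative, a contradiction.

Now choose the configuration with a single empty site, at the origin. Then
$h+u=H_I+u|0\rangle\langle0|$, and the same argument shows that $I$ cannot meet
$(-u,-u+W)$. The support of $\mu_\infty$ is closed, so it equals $\Sigma$.

\paragraph{Uniformity.}
If Eq.~(\ref{eq:uniform}) failed, there would be a convergent BEC sequence with
$\mu(I)\to0$. But $I$ is open, so weak convergence gives
$\liminf\mu(I)\ge\mu_\infty(I)>0$. This completes the proof.

\section{Deep binding}
\label{app:peaks}

Here we prove Theorem~\ref{th:peaks}. Fix $\zeta'$ with
$0<{\rm Im}\,\zeta'\le t$, and set $\zeta=\zeta'-u$. The right-hand side of
Eq.~(\ref{eq:bound}) is then independent of $u$ and tends to zero. It is thus
enough to find the limit of $G^{\rm fr}(\zeta)=\sum_nf(n)^2F_0(n)$.

Let $F^{(r)}$ be defined like $F$, with $h(n)$ restricted to the ball of radius
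$r$ around the origin. Inside this ball, $F-F^{(r)}$ solves the restricted
equation with a source on the outermost shell. The source consists of hopping
terms and is bounded by Eq.~(\ref{eq:sup}). Equation~(\ref{eq:ct}) then gives
\begin{equation}
|F_0-F_0^{(r)}|\le{\rm const}\times r\,e^{-\kappa r},
\label{eq:truncate}
\end{equation}
uniformly in the potential and in $L$.

At fixed $r$, the probability of finding a singly occupied site in the ball
tends to zero. For a paired pattern, $h+u=H_I+u(1-p)$ is a finite matrix. As
$u\to\infty$, its resolvent converges to that of $zt-t\mathcal A_p$, extended
by zero on the empty sites. Here $\mathcal A_p$ is the adjacency matrix of the
paired sites. The bound (\ref{eq:truncate}) also holds for this limiting
operator. Sending $r\to\infty$ last, we obtain
\begin{equation}
G(\zeta'-u)\;\longrightarrow\;
\EE\Big[p_0\,\big((\zeta'-zt+t\mathcal A_p)^{-1}\one\big)(0)\Big].
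\label{eq:deep}
\end{equation}

Consider the bounded self-adjoint operator
\begin{equation}
(\mathsf a v)(p)=p_0\sum_{x\sim0}p_x\,v(\theta_xp)
\end{equation}
on $L^2(\PP)$, and let $\mu_{\rm AP}$ be its spectral measure in the vector
$p_0$. The right-hand side of Eq.~(\ref{eq:deep}) equals
$\int d\mu_{\rm AP}(\lambda)/(\zeta'-zt+t\lambda)$. Convergence of the
Stieltjes transforms implies the stated vague convergence.

Since $\mathsf a\,p_0=p_0\nu$, the moments of order $0$, $1$ and $2$ of
$\mu_{\rm AP}$ are $\rho$, $\EE[p_0\nu]$ and $\EE[p_0\nu^2]$. This gives
Eq.~(\ref{eq:sumrule}). The mean and variance are strictly positive because, by
Theorem~\ref{th:patterns}(ii), both $\nu=0$ and $\nu=1$ occur together with
$p_0=1$.

Finally, $\mathsf a$ only moves the origin within its own cluster. The
functions supported on the event that this cluster is a translate of
$\mathcal C$ therefore form an invariant subspace. The origin can be any site
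of $\mathcal C$, and each choice has probability $\PP(\mathcal C)$. This
subspace thus contributes $\PP(\mathcal C)$ times the spectral measure of
$\mathcal A_{\mathcal C}$ in the vector $\one$, which is the corresponding term
of Eq.~(\ref{eq:lines}). The event that the cluster is infinite gives the
remaining non-negative contribution. Being a cluster is a condition on finitely
many sites, so $\PP(\mathcal C)>0$ by Theorem~\ref{th:patterns}(ii).

At fixed $L$ the same argument applies without the truncation step, and gives
the finite-size formulas used in Section~\ref{sec:peaks}.

\end{appendix}

\end{document}
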